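# Graviton-mass shifts of the Kerr quasinormal modes from the Fierz–Pauli equations: a modified Teukolsky equation for all five polarizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graviton mass $\mu$ changes the frequencies at which a black hole rings down. This effect has been modelled by adding a scalar-like mass term to the Teukolsky equation, with the predicted shift $\mu^2/2\omega$. We derive the shift from the Fierz–Pauli equations on a Kerr black hole of any subextremal spin. At order $\mu^2$, the frequencies of all five polarizations follow from one separable modification of the Teukolsky equation. Its coefficient is $1/3$ for helicity 2, $7$ for helicity 0, and an explicit function of the separation constant for helicity 1. The two tensor modes remain isospectral at this order, and we obtain their splitting at order $\mu^4$. In the eikonal limit, the tensor shift is nine times smaller than the phenomenological one for a nonrotating black hole, and smaller still for corotating modes.

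## I. INTRODUCTION

Gravitational-wave detections limit the graviton mass to about $10^{-23}\,$eV through the dispersion of the signal on its way to the detector [1, 2]. This test probes only the weak field. The ringdown of a merger remnant gives access to the effect of a mass near a black hole.

Chung and Li [3] proposed such a test. They added the term $\mu^2\Sigma\psi$ to the Teukolsky equation [4] and argued that every quasinormal frequency moves by $\mu^2/2\omega$. Their equation was postulated by analogy with a scalar field, and it omits the extra polarizations and the breaking of isospectrality.

The linear theory of a massive graviton is that of Fierz and Pauli [5]. Its quasinormal modes have been studied on the Schwarzschild background [6–8], where the two parities are generically not isospectral. On Kerr, the equations were separated only recently, by Dias and Santos [9] and by Gray, Skoupý and Witzany [10]. The resulting equations have apparent singularities, and their separation constants are tied by a quintic. The construction of Ref. [9] is singular at $\mu=0$. Reference [10] identifies the helicities in that limit, but to our knowledge the frequency shifts have not been obtained. For a massive vector field, the Maxwell doublet of Kerr is known to split at order $\mu^2$ with no shift of its mean [11].

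In this paper we determine the small-mass quasinormal spectrum of the Fierz–Pauli field, taking the separated equations of Ref. [9] as our input. Section II states the modified Teukolsky equation and the frequency shifts. Section III evaluates them in the eikonal limit and draws the consequences for ringdown bounds. Section IV discusses their scope. The derivations are in the appendix.

We set $G=c=\hbar=1$ and use the signature $(-,+,+,+)$. Modes are proportional to $e^{-i\omega t+im\phi}$.

## II. METHOD

On a Kerr black hole with $|a|<M$, a spin-2 field of mass $\mu\neq0$ obeys
$$
\delta R_{ab}[h]+\tfrac12\mu^2h_{ab}=0,\qquad \nabla^bh_{ab}=0,\qquad h^a{}_a=0. \tag{1}
$$
We write $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2-2Mr+a^2$ and $K=(r^2+a^2)\omega-am$. The horizons are at $r_\pm$.

Let $\mathcal L_s$ be the Teukolsky operator of spin weight $s\in\{0,1,2\}$, with a positive coefficient of $\partial_t^2$. Fix one of its quasinormal modes, with frequency $\omega_0$, radial function $R$ and spheroidal harmonic $S$. We take $\operatorname{Re}\omega_0>0$, since the mirror modes follow from $(\omega,m)\to(-\bar\omega,-m)$.

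The spheroidal eigenvalue $E$ is normalized to $\ell(\ell+1)$ at $a=0$, and we put
$$
L=E+a^2\omega^2-2am\omega,\qquad \beta=a\omega(m-a\omega).
$$
The angular Teukolsky–Starobinsky constants [12] are then
$$
C_1^2=L^2+4\beta,\qquad
C_2^2=[L(L-2)+12\beta]^2+16\beta(L-2)^2+96a^2\omega^2(L-2). \tag{2}
$$
The square roots are continued from $C_1=L$ and $C_2=L(L-2)$ at $a=0$.

Following Refs. [13], we average over the mode along a complex contour,
$$
\langle\!\langle F\rangle\!\rangle=\int_{\mathcal C}dr\int_0^\pi d\theta\,\sin\theta\;\Delta^sR^2S^2\,F. \tag{3}
$$
The contour $\mathcal C$ comes down from $r_++i\infty$, circles $r_+$ and returns. The integrand decays exponentially at both ends. We need two functions,
$$
W=\Sigma+\frac{is}{\omega}\,(r-M+ia\cos\theta), \tag{4}
$$
$$
N=\frac{2(r^2+a^2)[K-is(r-M)]}{\Delta}+4isr+2a(m-a\omega\sin^2\theta)-2sa\cos\theta. \tag{5}
$$

We assume that the massless mode is nondegenerate in the following sense:

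1. $E$ is an algebraically simple eigenvalue.
2. $\langle\!\langle N\rangle\!\rangle\neq0$.
3. $\alpha=-2iK(r_+)/(r_+-r_-)$ is not an integer. This is automatic unless $\operatorname{Re}\omega_0=m\Omega_H$, where $\Omega_H$ is the angular velocity of the horizon.
4. $C_s\neq0$ if $s=1$ or $2$.

**First-order shift.** For small $\mu$, the massless mode continues to quasinormal modes of Eq. (1) whose frequencies are analytic in $\mu^2$. There is one such mode for $s=0$, and there are two of opposite equatorial parity for $s=1$ and for $s=2$. Their frequencies are
$$
\omega=\omega_0+c\,\mu^2\,\frac{\langle\!\langle W\rangle\!\rangle}{\langle\!\langle N\rangle\!\rangle}+O(\mu^4), \tag{6}
$$
where
$$
\boxed{\;c=\frac13\quad(s=2),\qquad c_\pm=-\frac43\mp\frac{3L}{C_1}\quad(s=1),\qquad c=7\quad(s=0).\;} \tag{7}
$$
All coefficients are evaluated on the massless mode. The upper sign labels the mode that is polar at $a=0$, and the lower sign the axial one.

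Equation (6) is the first-order shift of the modified Teukolsky equation
$$
\boxed{\;\mathcal L_s\psi+c\,\mu^2\Big[\Sigma+\frac{is}{\omega}(r-M+ia\cos\theta)\Big]\psi=0.\;} \tag{8}
$$
This equation separates. To order $\mu^2$, its angular function is an ordinary spin-weighted spheroidal harmonic with $a\omega$ replaced by $a(\omega-c\mu^2/2\omega)$. The radial equation is Teukolsky's, with the new value of $E$ and the added potential $-c\mu^2[r^2+is(r-M)/\omega]$.

The equation of Ref. [3] corresponds to $c=1$ without the second term in the bracket. The five values in Eq. (7) do average to 1, but the tensor modes receive only $1/3$. For a nonrotating black hole the helicity-1 values are $-13/3$ and $5/3$, so these two modes move in opposite directions.

Equation (8) determines frequencies only. Far from the black hole, all five polarizations still propagate with $k^2=\omega^2-\mu^2$.

**Splitting of the tensor modes.** Both tensor modes have $c=1/3$, so isospectrality survives at order $\mu^2$ for every spin. At the next order,
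$$
\omega_+-\omega_-=\frac{iC_2}{6\omega_0^3}\,\frac{\langle\!\langle Y\rangle\!\rangle}{\langle\!\langle N\rangle\!\rangle}\,\mu^4+O(\mu^6), \tag{9}
$$
where
$$
Y=\frac{\mathcal D^3R_{-2}}{\mathcal D^4R_{-2}}-ia\sin\theta\,\frac{\mathcal E^+_0\mathcal E^+_1\mathcal E^+_2S_{-2}}{\mathcal E^+_{-1}\mathcal E^+_0\mathcal E^+_1\mathcal E^+_2S_{-2}}. \tag{10}
$$
Here $R_{-2}$ and $S_{-2}$ are the Teukolsky functions of spin weight $-2$ for the same mode, and
$$
\mathcal D=\partial_r-\frac{iK}{\Delta},\qquad 
\mathcal E_n^\pm=\partial_\theta\mp\Big(\frac{m}{\sin\theta}-a\omega\sin\theta\Big)+n\cot\theta .
$$
The denominators in Eq. (10) are proportional to $R$ and $S$, so they cancel against the weight in Eq. (3).

## III. PARAMETER ESTIMATION

Equations (6) and (9) involve only Teukolsky functions of general relativity. To see their size, we evaluate them for $m=\ell\gg1$ at fixed overtone, with $a<0$ describing counterrotation. The eikonal formulas below are leading-order WKB estimates, and we do not bound their errors. Equations (6)–(10) do not depend on them.

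In this limit, the averages localize on the equatorial light ring $r=r_0$ [14]. There $L=(m-a\omega)^2$, $K^2=L\Delta$ and $4\omega r_0K=L\Delta'$. These conditions give
$$
a=\frac{3M-r_0}{2}\sqrt{\frac{r_0}{M}},\qquad L=\frac{\omega^2r_0^3}{M},\qquad \frac K\Delta=\frac{2\omega r_0}{r_0-M}.
$$
Hence $W\to r_0^2$, $N\to2\omega r_0^2(r_0+3M)/(r_0-M)$ and $C_2\to L^2$. Dropping the derivatives in $\mathcal D$ and $\mathcal E^+_n$ at the light ring gives $Y\to iM/\omega r_0$. For the tensor modes we obtain
$$
\omega-\omega_0\simeq\gamma\,\frac{\mu^2}{2\omega_0},\qquad \gamma=\frac13\,\frac{r_0-M}{r_0+3M}, \tag{11}
$$
$$
\omega_+-\omega_-\simeq-\frac{r_0^3\,(r_0-M)}{12M(r_0+3M)}\,\frac{\mu^4}{\omega_0}. \tag{12}
$$
Thus $\gamma=1/9$ at $a=0$ and $\gamma=1/15$ at $a=M/\sqrt2$, while $\gamma\to0$ as $a\to M$. The splitting is nonzero, and equals $-3M^2\mu^4/4\omega_0$ at $a=0$.

The value $\gamma=1$ of Ref. [3] differs from Eq. (11) for two reasons. The first is the factor $c=1/3$. The second is that Ref. [3] cuts off two divergent integrals on the real axis, so that the far zone fixes their ratio. On $\mathcal C$ the integrals converge and the far zone is suppressed. The equation of Ref. [3] itself then gives $\gamma=(r_0-M)/(r_0+3M)$.

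Two checks use Schwarzschild equations that are independent of Ref. [9]. Let $f_0=1-2M/r$.

- The monopole potential of Ref. [6] is $f_0[2M/r^3+\mu^2(7-6r/M)]+O(\mu^4)$. The term linear in $r$ has zero average, by Eq. (A17) with $s=L=a=0$. This leaves exactly $c=7$.
- The two axial equations [6, 7] are coupled by $2f_0(\ell-1)(\ell+2)(r-3M)/r^3$ and $2f_0/r^2$. At large $\ell$, the mass moves the potential peak by $9M^3\mu^2/\ell^2$, which changes the product of the couplings by $4\mu^2/243M^2$. The massless tensor and vector values of $\omega^2$ differ by $-2/27M^2$. Their WKB shifts are therefore $\mu^2/3\mp2\mu^2/9$, in agreement with $c=1/3$ and $c=5/3$.

Suppose that $M$ and $a$ are known independently, and that a tensor frequency agrees with general relativity to a small fractional precision $\epsilon$. Then
$$
\mu\lesssim|\omega_0|\sqrt{2\epsilon/|\gamma|}. \tag{13}
$$
In the eikonal estimate, a bound based on $\gamma=1$ is thus too strong by a factor of 3 for a nonrotating black hole, and by about 4 for a typical merger remnant. For $\ell=2$ these factors are only indicative, and Eq. (6) should be used.

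## IV. CONCLUDING REMARKS

We have derived the leading graviton-mass shift of the nondegenerate Kerr quasinormal modes for all five polarizations, with no expansion in the spin or in $1/\ell$. The result is a single separable equation, whose radial part fits the parametrized Teukolsky framework already applied to ringdown data [15, 16]. The two tensor parities share the same shift, so a ringdown model needs only one frequency per tensor mode at order $\mu^2$.

This does not tighten the numerical bound on the graviton mass. It replaces a postulated prediction by a derived one, and the estimate (11) indicates that the ringdown is less sensitive than was forecast. We have carried out no numerical evaluation or data analysis.

Our results concern the linear Fierz–Pauli field on Kerr. They do not include nonlinear screening or excitation amplitudes. They also do not cover the modes whose frequencies vanish with $\mu$, such as the quasibound states and the unstable monopole [6, 9].

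## APPENDIX: DERIVATION OF THE FREQUENCY SHIFTS

### 1. The separated equations

Put $z=\mu^2$ and $w=2i\omega$. We use the following results of Dias and Santos [9, Eqs. (5)–(13), (S3)–(S5), (S8) and Sec. S7].

Five components of $h_{ab}$, its curl and its Weyl tensor take the form $f(r)S_j(\theta)$, with $j=2,\dots,-2$. The vector $\mathbf S$ is a regular joint eigenfunction, $K_1\mathbf S=\lambda\mathbf S$ and $K_2\mathbf S=\nu\mathbf S$, of the commuting operators
$$
(K_1\mathbf S)_j=-i\Big(aj\cos\theta+\frac{j^2\omega}{z}\Big)S_j+p_j\,\mathcal E^+_{1-j}S_{j-1}+p_{-j}\,\mathcal E^-_{1+j}S_{j+1},
$$
$$
\begin{aligned}
(K_2\mathbf S)_j={}&\Big[\frac{\partial_\theta\sin\theta\,\partial_\theta}{\sin\theta}-\frac{(m+j\cos\theta)^2}{\sin^2\theta}+a^2(\omega^2-z)\cos^2\theta-2ja\omega\cos\theta-j^2\Big]S_j\\
&-2iaz\sin\theta\,(p_jS_{j-1}-p_{-j}S_{j+1}).
\end{aligned} \tag{A1}
$$
Here $(p_2,p_1,p_0,p_{-1},p_{-2})=(1,-\tfrac32,-z^{-1},z^{-1},0)$.

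Define $L=a^2\omega^2-2am\omega-\nu$ and $\tau=2z\lambda+4w$. The radial function obeys
$$
\mathcal D\Big[\Big(\Delta^{-2}\partial_r\Delta^3\partial_r+\frac{K^2-2iK\Delta'}{\Delta}+8i\omega r+6-L-zr^2\Big)f\Big]+(\tau-4zr)f=0. \tag{A2}
$$
The eigenvalues satisfy an $M$-independent relation, namely the condition that
$$
\Delta A'''-(\Delta'+2iK)A''+(2-L+6i\omega r-zr^2)A'+(4zr-\tau)A=0 \tag{A3}
$$
has a quartic polynomial solution.

Equation (A2) has a first integral. It states that a second-order operator with rational coefficients maps $f$ to a constant times $\exp(i\int K\,dr/\Delta)$. The physical solutions are those for which the constant vanishes. They behave as $e^{\pm ikr}$ up to powers of $r$, and they reconstruct solutions of Eq. (1). For ingoing $f$ and noninteger $\alpha$, the reconstructed field is regular on the future horizon.

### 2. A common ladder for the radial and angular problems

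In the radial problem, let $x=r$ and $X=\Delta$. In the angular problem, let $x=-ia\cos\theta$ and $X=x^2+a^2$. We take $a\ne0$; the case $a=0$ follows by continuity, because the branches constructed below are also analytic in $a$.

In both problems $X''=2$, $K=(x^2+a^2)\omega-am$, and
$$
\Gamma\equiv2iK=wx^2+b,\qquad b=2ia(a\omega-m),\qquad bw=4\beta .
$$
With $\partial=d/dx$, define
$$
\begin{gathered}
Z_j=X\partial+jX'+\Gamma,\qquad t_j=(2j+1)wx+j(j+1)-L-zx^2,\\
P_j=Z_{j+1}\partial+t_j=\partial Z_j+t_{j-1},\\
e_j=(4-j^2)w-\tau+2jzx,\qquad n_j=(2-j)(3+j).
\end{gathered} \tag{A4}
$$
The operator $T_j=P_j+zx^2$ is the separated Teukolsky operator of spin weight $j$, conjugated by $\exp(i\int K\,dx/X)$. We now show that both problems satisfy
$$
P_jv_j=v_{j-1}+zn_jXv_{j+1}, \tag{A5}
$$
$$
v_{j-1}'=e_jv_j+zn_jZ_{j+1}v_{j+1}. \tag{A6}
$$

For the angular problem, set
$$
v_j=g_j\,(ia\sin\theta)^{-j}e^{-i\int K\,dx/X}S_j,\qquad (g_2,\dots,g_{-2})=(1,-2z,-6z^2,-12z^2,24z^2).
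$$
Under this substitution $\mathcal E^+_{-j}$ becomes $\partial$, $\mathcal E^-_j$ becomes $-Z_j$, and the diagonal part of $K_2-\nu$ becomes $-P_j$. The eigenvalue equations for $K_2$ and $K_1$ are then Eqs. (A5) and (A6) for $-2\le j\le2$, with $v_{-3}=0$.

For the radial problem, set $v_2=e^{-i\int K\,dr/\Delta}f$ and define $v_1,v_0,v_{-1}$ by Eq. (A5). Equation (A2) is Eq. (A6) with $j=2$. The cases $j=1,0$ follow by downward induction from the identities
$$
\begin{gathered}
\partial P_j=P_{j+1}\partial+t_j',\qquad P_jZ_{j+1}=Z_{j+1}P_{j+1}-Xt_j',\\
[P_j,x]=X\partial+Z_{j+1},\qquad Z_jX=XZ_{j+1},\qquad t_j'=e_j-e_{j+1}.
\end{gathered}
$$
Indeed, these identities and the equations with larger index give
$$
\partial P_jv_j=e_jv_j+z(n_{j+1}+2j+2)(X\partial+Z_{j+2})v_{j+1}.
$$
Since $n_{j+1}+2j+2=n_j$, subtracting $zn_j(Xv_{j+1})'$ yields Eq. (A6).

### 3. Existence and analyticity

*Angular problem.* The operator $K_2$ is a sum of spin-weighted Laplacians and a bounded term that is polynomial in $(\omega,z)$. Its Riesz projection around $-E$ therefore has finite rank and is analytic [17]. The commuting operator $zK_1$ is polynomial in $z$ and acts on the range of this projection as an analytic matrix.

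At $z=0$, both operators are triangular in the order $|j|=2,1,0$. Their diagonal entries are the spheroidal operators and the numbers $-i\omega j^2$. By assumption 1, the spectral subspace of $zK_1$ near $-i\omega s^2$ has dimension 1 for $s=0$ and dimension 2 for $s=1,2$. The reflection $S_j(\theta)\to(-1)^jS_{-j}(\pi-\theta)$ commutes with both operators and splits the two-dimensional spaces into lines.

Each line gives $\mathbf S$, $L$ and $\tau$ analytic in $(\omega,z)$. At $z=0$ we have $\tau=(4-s^2)w$ and $S_j=0$ for $|j|>s$. We rescale the $v_j$ so that $v_s$ has a nonzero limit. Equation (A6) then shows that all the $v_j$ are analytic in $z$.

*Radial problem.* The exponents of $v_2$ at $r_+$ are $0$, $1$ and $\alpha-2$. The ingoing solution has the last one and is analytic in the parameters. Every $v_j$ is then $(r-r_+)^\alpha$ times a function meromorphic at $r_+$. Since $\alpha$ is not an integer, such a function can be constant only if it is zero. We call this the *horizon argument*. In particular, it makes the first integral vanish.

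At infinity, the solutions $v_2$ behave as $e^{\sigma x}$ with $\sigma(\sigma^2+w\sigma-z)=0$. The incoming wave corresponds to the simple root $\sigma_{\rm in}=-w+O(z)$, and the other two roots are $O(z)$. On the ray $x=r_++iy$, $y\to\infty$, the incoming wave is exponentially dominant.

Standard asymptotic theory [18] then gives an exponent $\rho$, analytic in the parameters, such that
$$
J(\omega,z)=\lim x^{-\rho}e^{-\sigma_{\rm in}x}v_2
$$
exists locally uniformly. Hence $J$ is analytic. The quasinormal condition is $J=0$. When it holds, the $v_j$ are uniformly $O(e^{\varepsilon y})$, with $\varepsilon$ arbitrarily small for small $z$.

At $z=0$, Eq. (A6) gives $v_{s-1}'=0$. Thus $v_{s-1}=0$, $T_sv_s=0$ and $v_2\propto\partial^{2-s}v_s$. So $J(\omega,0)$ is Teukolsky's incoming amplitude up to a nonzero factor, and $J(\omega_0,0)=0$.

If this zero were multiple, $\partial_\omega v_s$ would contain no dominant exponential. The solvability condition (A14) below, without the mass terms, would then give $\langle\!\langle N\rangle\!\rangle=0$, contrary to assumption 2. The implicit function theorem therefore gives a unique analytic $\omega(z)$ on each angular branch. By Cauchy's estimate, the Taylor coefficients of the $v_j$ along this branch are also $O(e^{\varepsilon y})$.

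### 4. The separation constants

Set $M=0$ in Eq. (A3) and insert $A=\sum_{n=0}^4z^nB_nr^n$ with $B_4=1$. Define $Q=\tau(\tau-3w)+4z(L-2)$. The powers $r^4,\dots,r$ give
$$
\begin{gathered}
B_3=\tau,\qquad B_2=\tfrac12Q,\qquad B_1=\tfrac16(\tau-4w)Q+Lz\tau+4bz^2,\\
4B_0=(\tau-3w)B_1+LzQ+6bz^2\tau-24a^2z^3 .
\end{gathered}
$$
The constant term is $\tau B_0+(L-2)zB_1+bz^2Q-6a^2z^3\tau=0$, which is
$$
(\tau-4w)Q^2+12z(L\tau+4bz)Q+36z^2\tau(b\tau-8a^2z)=0. \tag{A7}
$$
At $a=0$, the factor $Q$ is the axial sector and the remaining cubic is the polar sector [9].

Write $\tau=(4-s^2)w+z\xi$. For $s=0$, the leading order of Eq. (A7) gives
$$
\xi=-12L/w+O(z). \tag{A8}
$$
For $s=1$ we have $Q=zq$ with $q^2-36Lq-324bw=O(z)$. Up to $O(z)$, this gives
$$
q=3w\xi+4(L-2)=18(L\pm C_1). \tag{A9}
$$
For $s=2$, Eq. (A7) forces $Q=z^2q$, with $wq^2-3(L\xi+4b)q-9\xi(b\xi-8a^2)=O(z)$. Hence
$$
3w\xi=4(L-2)+z(\xi^2-q),\qquad q=\frac{2}{w^2}\big[L(L-2)+3bw\pm C_2\big]+O(z). \tag{A10}
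$$
The two discriminants reproduce the constants in Eq. (2). We show below that the two parities take opposite signs.

### 5. The first-order shift

Let $v$ be $v_s$ at $z=0$. With $t_j$ evaluated at $z=0$, the equation $T_sv=0$ has the two forms
$$
\partial Z_sv=-t_{s-1}v,\qquad Z_{s+1}v'=-t_sv .
$$
For $s=1,2$, the Teukolsky–Starobinsky identity $\partial^{2s}T_{-s}=T_s\partial^{2s}$ provides an ingoing, or regular, function $F$ with $T_{-s}F=0$ and $\partial^{2s}F=v$. Put $\Phi_s=\partial^{2s-1}F$. For $s=1$, eliminating $F$ between $T_{-1}F=0$ and its derivative gives
$$
C_1^2\,\Phi_1=(wx+L)Z_1v-wXv. \tag{A11}
$$

We now compute $v_{s-1}$ to first order in $z$ from Eq. (A6). In the radial problem, the horizon argument removes the integration constant. In the angular problem, the lower equations of the ladder remove it, as indicated in each case.

*Helicity 2.* By Eq. (A10), $v_1'=z(4x-\xi)v=(4z/3w)\,t_1v$. Hence
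$$
v_1=-\frac{4z}{3w}Z_2v .
$$
In the angular problem $v_0=O(z^2)$, so Eq. (A6) with $j=1$ gives this formula directly.

*Helicity 1.* At leading order $v_2=-v'/3w$. By Eq. (A9),
$$
v_0'=z\Big[2x-\xi+\frac{4t_1}{3w}\Big]v=\frac{6z}{w}(t_0\mp C_1)v,\qquad\text{so}\qquad 
v_0=-\frac{6z}{w}(Z_1v\pm C_1\Phi_1).
$$
In the angular problem, denote the antiderivative of $v$ that appears here by $\Phi$. Equation (A6) with $j=0$ gives $v_{-1}'=\mp6zC_1\Phi$. Equation (A5) with $j=-1$ gives $T_{-1}v_{-1}=O(z^2)$, which identifies $\Phi=\Phi_1$. At fixed $v$, the two parities have opposite $v_{-1}$, so they take opposite signs.

*Helicity 0.* At leading order $v_1=-v'/w$. By Eq. (A8), $v_{-1}'=(6z/w)(2L+t_0)v=-(6z/w)\,t_{-1}v$. Hence
$$
v_{-1}=\frac{6z}{w}Z_0v .
$$
In the angular problem, Eq. (A6) with $j=-2$ gives $v_{-2}=O(z^2)$, and $j=-1$ then gives this formula directly.

Equation (A5) with $j=s$ now reads $T_sv_s=zV_sv+O(z^2)$ in both problems, where
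$$
\begin{aligned}
V_2v&=x^2v-\frac{4}{3w}Z_2v,\\
V_1v&=x^2v-\frac{4}{3w}Xv'-\frac6w(Z_1v\pm C_1\Phi_1),\\
V_0v&=x^2v+\frac{6\Gamma}{w}v.
\end{aligned} \tag{A12}
$$

The operator $T_s$ is symmetric with respect to the weight $\varrho=X^se^{2i\int K\,dx/X}$. Define
$$
\langle O\rangle=\int\varrho\,v\,Ov\,dx, \tag{A13}
$$
taken over $\mathcal C$ or between the poles. The product $\varrho v^2$ equals $\Delta^sR^2$ in the radial problem and is a constant multiple of $S^2$ in the angular one. Boundary terms vanish by the bounds of Sec. 3 of this appendix, or by regularity.

Write $\omega=\omega_0+z\omega_1+\dots$ and $L=L_0+zL_1+\dots$ along the branch. The first-order solvability condition is
$$
\omega_1\langle\partial_\omega T_s\rangle-L_1\langle1\rangle=\langle V_s\rangle, \tag{A14}
$$
where $\partial_\omega$ is taken at fixed $L$.

We reduce the averages with two identities of a standard kind (compare Refs. [11, 19]). Let $u$ be a polynomial, vanishing at the poles in the angular case. Integrating $(u\varrho v^2)'$ gives
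$$
\Big\langle2u\partial+u'+\frac uX(sX'+\Gamma)\Big\rangle=0. \tag{A15}
$$
The function $\chi=\varrho^{1/2}v$ satisfies
$$
(X\chi')'+U\chi=0,\qquad U=\frac{(K-isX'/2)^2}{X}+4is\omega x-L+s^2. \tag{A16}
$$
Integrating $[(X\chi')^2+XU\chi^2]'=(XU)'\chi^2$ gives
$$
\big\langle wx\Gamma+s\Gamma-sw(xX'+2X)+LX'\big\rangle=0. \tag{A17}
$$

Put $\mathcal W=x^2-sX'/w$. Equation (A15) with $u=X$ gives $\langle X\partial\rangle=-\frac12\langle(s+1)X'+\Gamma\rangle$. For $s=1$, Eq. (A11), Eq. (A15) with $u=(wx+L)X$, and Eq. (A17) give
$$
C_1^2\int\varrho\,v\,\Phi_1\,dx=\tfrac12\big\langle(wx+L)\Gamma-3wX\big\rangle=\tfrac12\big\langle Lw\mathcal W+(L-1)b-a^2w\big\rangle .
$$
Substituting into Eq. (A12), we find
$$
\begin{aligned}
\langle V_2\rangle&=\Big\langle\frac{\mathcal W}{3}-\frac{2b}{3w}\Big\rangle,\\
\langle V_1\rangle&=\Big\langle\Big(-\frac43\mp\frac{3L}{C_1}\Big)\mathcal W-\frac{7b}{3w}\mp\frac{3[(L-1)b-a^2w]}{wC_1}\Big\rangle,\\
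\langle V_0\rangle&=\Big\langle7\mathcal W+\frac{6b}{w}\Big\rangle .
\end{aligned} \tag{A18}
$$
Finally, Eq. (A15) with $u=x^2+a^2$ gives $\langle\partial_\omega T_s\rangle=\langle\partial_\omega U\rangle$.

Multiply the radial version of Eq. (A14) by the angular $\langle1\rangle$, multiply the angular version by the radial $\langle1\rangle$, and subtract. The constants in Eq. (A18) do not depend on $M$, so they cancel together with $L_1$. The radial minus the angular value of $\mathcal W$ is $W$, and that of $\partial_\omega U$ is $N$. This proves Eqs. (6) and (7). The same subtraction applied to Eq. (8) gives Eq. (6) again.

### 6. The splitting

Let $s=2$, and let $\delta$ denote the difference between the two parity branches. Their first-order problems coincide. With a common normalization, $\delta\omega$, $\delta L$, $\delta v_2$ and $\delta v_1$ are therefore $O(z^2)$. Equations (A6) and (A10) give
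$$
\delta v_1'=-z\,\delta\xi\;v+O(z^3)=\frac{z^2\,\delta q}{3w}\,v+O(z^3). \tag{A19}
$$

In the angular problem, Eq. (A6) with $j=1,0,-1$ gives, up to $O(z^3)$,
$$
\delta v_0'=3w\,\delta v_1,\qquad \delta v_{-1}'=4w\,\delta v_0,\qquad \delta v_{-2}'=3w\,\delta v_{-1}.
$$
At $z=0$ the two branches have opposite $S_{-2}$. The $z^2$ coefficient of $\delta v_{-2}$ is thus a nonzero regular solution of $T_{-2}F=0$. Its fourth derivative is nonzero because $C_2\ne0$.

It follows that $\delta q\neq0$, so the branches take opposite signs in Eq. (A10) and $\delta q=4C_2/w^2$. It also follows that $\delta v_1$ is proportional to $\Phi_2$. In the radial problem, the horizon argument selects the same antiderivative. In both problems, therefore,
$$
\delta v_1=\frac{4C_2}{3w^3}\,z^2\,\Phi_2+O(z^3).
$$

The solvability condition for the difference of Eq. (A5) with $j=2$ is
$$
\delta\omega\,\langle\partial_\omega U\rangle-\delta L\,\langle1\rangle=\frac{4C_2}{3w^3}\,z^2\int\varrho\,v\,\Phi_2\,dx+O(z^3).
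$$
We eliminate $\delta L$ as before. The radial minus the angular value of $\Phi_2/v$ is $Y$, and $4/3w^3=i/6\omega^3$. This proves Eq. (9).
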